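# Hilbert space does not have the smallest minimal displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\psi_X(k)$ be Goebel's minimal displacement characteristic for $k$-Lipschitz self-maps of the unit ball of a Banach space $X$. We prove that $\psi_{\ell_1}(k)<\psi_H(k)$ for every infinite-dimensional Hilbert space $H$ and every $k\ge 7$. Thus the question whether Hilbert space has the smallest characteristic has a negative answer. We also raise the lower bound for the optimal retraction constant of $\ell_1$ from $4$ to $3+\sqrt5$. The exact values of these quantities remain unknown, as does the existence of a space whose characteristic is smallest.

## Introduction

In every infinite-dimensional Banach space $X$ the unit sphere is a Lipschitz retract of the unit ball [B-S]. Moreover, for each $k>1$ some $k$-Lipschitz self-map of the ball moves all points by at least a fixed positive amount [L-S]. The supremum of these amounts is the characteristic $\psi_X(k)$ of Goebel [G1]. It is at most $1-1/k$, with equality in $c_0$, in $C[0,1]$ and in many other spaces [B-W-W]. At the other end of the scale, it has been asked whether some space has the smallest possible characteristic, and in particular whether Hilbert space does; see the problems in [G2] and [C-G]. The other natural candidate is $\ell_1$. The known upper estimates (see [G1], [G-K], [Bo1]) are
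$$\psi_H(k)\le\Big(1-\frac1k\Big)\sqrt{\frac{k}{k+1}},\qquad
\psi_{\ell_1}(k)\le\begin{cases}\dfrac{2+\sqrt3}{4}\Big(1-\dfrac1k\Big),&k\le 3+2\sqrt3,\\[2mm] \dfrac{k+1}{k+3},&k>3+2\sqrt3 .\end{cases}$$
The lower estimates for $\psi_H$ that we know of (see [Bo2], [C-G]) are too weak to separate the two spaces.

We begin with a family of nonexpansive maps from Hilbert space into its unit sphere. The simplest member gives $\psi_H(k)\ge1-2/k$, and a second one gives $\psi_H(k)>1-7/(4k)$. We then show that $\psi_{\ell_1}(k)\le(k-1)/(k+1)$, which improves the estimate above for every $k>1$. Together these prove that Hilbert space is not minimal. Next we consider retractions of the ball of $\ell_1$ onto its sphere. Their least Lipschitz constant was known to be at least $4$ (see [Bo1], [C-G]). Annoni and Casini [A-C] proved that it is at most $8$, and Mahesh [M] has recently lowered this upper bound. We show that it is at least $3+\sqrt5=5.236\ldots$. Finally, we observe that $\ell_1$ does have the smallest characteristic among the spaces that contain a complemented copy of it.

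## Preliminaries

All Banach spaces are real and infinite-dimensional. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. The minimal displacement of a map $T:B_X\to B_X$ is
$$d(T):=\inf_{x\in B_X}\|x-Tx\|.$$
For $k>1$, $\psi_X(k)$ is the supremum of $d(T)$ over all $k$-Lipschitz maps $T:B_X\to B_X$. A map is nonexpansive if it is $1$-Lipschitz. A retraction of $B_X$ onto $S_X$ is a map $R:B_X\to S_X$ that fixes each point of $S_X$. The optimal retraction constant $k_0(X)$ is the infimum of the Lipschitz constants of such maps.

In $\ell_1$, $(e_n)_{n\ge1}$ is the unit vector basis, $P_n$ is the projection onto the first $n$ coordinates, and $Q_n:=I-P_n$. If $(w_n)$ is bounded in $\ell_1$ and converges to $0$ coordinatewise, then
$$\lim_{n}\big(\|w_n+v\|-\|w_n\|\big)=\|v\|\qquad\text{for all }v\in\ell_1. \tag{$*$}$$
This standard fact is clear for finitely supported $v$ and follows in general by approximation.

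Besides Brouwer's theorem, we need the following case of Darbo's theorem [D]. Let $C$ be a non-empty, closed, bounded, convex subset of a Banach space. Suppose that $F:C\to C$ is the sum of a continuous map with relatively compact range and a map with Lipschitz constant less than $1$. Then $F$ has a fixed point.

## 1. Nonexpansive maps from Hilbert space into its sphere

Like Kakutani's classical example [K], our maps shift a vector and put the missing norm into the vacated coordinate. The shifted vector is also damped, at each point by a factor depending on the mass that lies beyond that point.

Call a function on $[0,\infty)$ *piecewise smooth* if it is Lipschitz and is $C^1$ outside a finite set of corners. Fix a decreasing, piecewise smooth function $g:[0,\infty)\to(0,1]$ such that
$$\int_0^\infty g^2=1\qquad\text{and}\qquad c:=\int_0^\infty g<\infty .$$
Put
$$G(u):=\int_0^u g,\qquad \sigma(u):=\Big(\int_u^\infty g^2\Big)^{1/2}.$$
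The function $\sigma$ is positive and $C^1$, and $2\sigma'=-g^2/\sigma$.

Let $L_2:=L_2(0,\infty)$, and let $E:=\mathbf R\oplus L_2$ be the Hilbert sum. For $y\in L_2$ set
$$u_y(s):=\int_s^\infty y^2 .$$
This function decreases from $\|y\|^2$ to $0$, and $u_y'=-y^2$ almost everywhere. Hence, for continuous $F$,
$$\int_0^\infty F(u_y)\,y^2=\int_0^{\|y\|^2}F . \tag{1}$$
Each level set of $u_y$ is an interval, possibly degenerate or empty, and $y=0$ almost everywhere on it.

Define $A:L_2\to E$ and a linear isometry $V:E\to L_2$ by
$$Ay:=\big(\sigma(\|y\|^2),\ g(u_y)\,y\big),\qquad
V(t,f)(s):=\begin{cases}t,&0<s\le1,\\ f(s-1),&s>1.\end{cases}$$
Finally, let $N:=AV:E\to E$.

**1.1 Proposition.** *For every $x\in E$ we have $\|Nx\|=1$ and $\langle Nx,x\rangle\le c$.*

**Proof.** Write $x=(t,f)$, $y:=Vx$ and $U:=\|y\|^2=t^2+\|f\|^2$. By (1),
$$\|Nx\|^2=\sigma(U)^2+\int_0^Ug^2=1.$$

For $s>1$ we have $u_y(s)=u_f(s-1)\ge u_f(s)$. For $s\le1$ we have $u_y(s)\ge\|f\|^2\ge u_f(s)$. Since $g$ is decreasing, $g(u_y)\le g(u_f)$ everywhere. Using (1) again,
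$$\int_0^\infty g(u_y)\,yf\le\frac12\int_0^\infty g(u_y)y^2+\frac12\int_0^\infty g(u_f)f^2
=\frac{G(U)+G(U-t^2)}2\le G(U)-\frac{t^2g(U)}2 .$$
Also $\sigma(U)^2\le g(U)\,(c-G(U))$, and so
$$\sigma(U)\,t\le\frac{t^2g(U)}2+\frac{\sigma(U)^2}{2g(U)}\le\frac{t^2g(U)}2+\frac{c-G(U)}2 .$$
Adding the two estimates gives $\langle Nx,x\rangle\le (c+G(U))/2\le c$. ∎

The Lipschitz constant of $N$ is controlled by an inequality of Hardy type. We prove it in the usual way, by completing a square with an auxiliary function.

**1.2 Proposition.** *Suppose that there is a piecewise smooth function $p$ on $[0,\infty)$ with the following properties.*

*(i) $p\ge g^4/\sigma^2$.*

*(ii) At every point that is not a corner of $g$ or $p$,*
$$(ga+2g'\xi)^2+2p\,a\xi+p'\xi^2\le a^2\qquad\text{for all }a,\xi\in\mathbf R .$$

*Then $N$ is nonexpansive.*

**Proof.** It is enough to show that $A$ is nonexpansive. Fix $y,h\in L_2$, and put $U:=\|y\|^2$ and $\Phi(s):=\int_s^\infty yh$. The function $\Phi$ is bounded, and
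$$u_{y+\tau h}=u_y+2\tau\Phi+\tau^2u_h\qquad(\tau\in\mathbf R).$$
At almost every $s$ with $y(s)\ne0$, the number $u_y(s)$ is positive and is not a corner of $g$ or $p$. Below, products containing $g'(u_y)y$ or $p'(u_y)y$ are taken to be zero where $y=0$.

For $0<|\tau|\le1$, the second component of $(A(y+\tau h)-Ay)/\tau$ is
$$g(u_{y+\tau h})\,h+\frac{g(u_{y+\tau h})-g(u_y)}{\tau}\,y .$$
It is dominated by $|h|+C|y|$, with $C$ independent of $\tau$. By dominated convergence, $\tau\mapsto A(y+\tau h)$ is norm differentiable at $0$, with derivative
$$D=\Big(-\frac{g(U)^2}{\sigma(U)}\,\Phi(0),\ \ g(u_y)h+2g'(u_y)\Phi y\Big).$$

The function $p(u_y)\Phi^2$ is locally absolutely continuous and tends to $0$ at infinity. Its derivative is $-p'(u_y)y^2\Phi^2-2p(u_y)\Phi yh$, which is integrable. So (i) gives
$$\frac{g(U)^4}{\sigma(U)^2}\,\Phi(0)^2\le p(U)\Phi(0)^2=\int_0^\infty\big(p'(u_y)\Phi^2y^2+2p(u_y)\Phi yh\big).$$
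Consequently,
$$\|D\|^2\le\int_0^\infty\Big[\big(g(u_y)h+2g'(u_y)\Phi y\big)^2+2p(u_y)\,h\,\Phi y+p'(u_y)(\Phi y)^2\Big].$$
The integrand is at most $h^2$ almost everywhere. Where $y\ne0$, this is (ii) with $a=h$ and $\xi=\Phi y$. Where $y=0$, it holds because $g\le1$. Thus $\|D\|\le\|h\|$ for all $y$ and $h$, and the mean value inequality finishes the proof. ∎

Condition (ii) is easy to check where $g$ is an exponential. Suppose that $g'=-\kappa g$ on an interval, and write $p=2\kappa g^2+q$ there. The left side of (ii) then equals
$$g^2a^2+2q\,a\xi+q'\xi^2 .$$
Hence (ii) holds on that interval if $q=0$. It also holds if
$$g<1\qquad\text{and}\qquad q'=-\frac{q^2}{1-g^2}, \tag{2}$$
because the left side is then $a^2-(1-g^2)\big(a-q\xi/(1-g^2)\big)^2$.

For example, take $g(u)=e^{-u/2}$. Then $\sigma=g$, and $p=g^2$ satisfies (i) and (ii). We obtain a nonexpansive map $N:E\to S_E$ with $\langle Nx,x\rangle\le2$ for all $x$. For the comparison with $\ell_1$ we need a constant strictly below $2$.

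## 2. Two rates of decay

We let $g$ start a little below $1$, and make it decay faster once it has reached $1/3$. Put $\kappa:=6703/15000$, so that
$$2\kappa=\Big(\frac{49}{50}\Big)^2-\frac1{15}.$$
Let $u_1>0$ solve $\frac{49}{50}e^{-\kappa u_1}=\frac13$, and define
$$g(u):=\begin{cases}\frac{49}{50}\,e^{-\kappa u},&0\le u\le u_1,\\[1mm] \frac13\,e^{-\frac52\kappa(u-u_1)},&u\ge u_1.\end{cases}$$
Integration gives
$$\sigma^2=\frac{g^2-\frac1{15}}{2\kappa}\ \text{ on }[0,u_1],\qquad \sigma^2=\frac{g^2}{5\kappa}\ \text{ on }[u_1,\infty).$$
In particular, $\int_0^\infty g^2=\sigma(0)^2=1$. Moreover,
$$c=\frac1\kappa\Big(\frac{49}{50}-\frac13+\frac2{15}\Big)=\frac{11700}{6703}<\frac74 .$$

On $[0,u_1]$ put
$$L:=6+\log\frac{1-g^2}{8g^2},\qquad q:=\frac{2\kappa}{L}.$$
Then $L'=2\kappa/(1-g^2)>0$ and $L(u_1)=6$. Also $L(0)=6-\log(19208/99)>0$, since $19208/99<195<e^6$. So $q$ is well defined, $q\ge\kappa/3$, and (2) holds. Define
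$$p:=2\kappa g^2+q\ \text{ on }[0,u_1],\qquad p:=5\kappa g^2\ \text{ on }[u_1,\infty).$$
Both formulas give $5\kappa/9$ at $u_1$, so $p$ is piecewise smooth.

By the discussion following 1.2, condition (ii) holds on each of the two intervals. Condition (i) is an equality on $[u_1,\infty)$. On $[0,u_1]$ we have $g\ge1/3$, and therefore
$$\frac{g^4}{\sigma^2}=2\kappa g^2+\frac{2\kappa g^2}{15g^2-1}\le2\kappa g^2+\frac\kappa3\le p .$$
Thus both propositions of Section 1 apply.

**2.1 Theorem.** *Let $H$ be an infinite-dimensional Hilbert space, and let $c:=11700/6703$. There is a nonexpansive map $N:H\to S_H$ such that $\langle Nx,x\rangle\le c$ for all $x\in H$. Consequently,*
$$\psi_H(k)\ge1-\frac ck>1-\frac7{4k}\qquad\text{for all }k>1.$$

**Proof.** We have constructed such a map on the separable space $E$. Identify $E$ with a closed subspace of $H$, and precompose the map with the orthogonal projection onto $E$. The required properties are preserved.

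Now put $Tx:=N(kx)$ for $x\in B_H$. Then $T$ is $k$-Lipschitz and takes its values in $S_H$. For every $x\in B_H$,
$$\|Tx-x\|\ge\langle Tx-x,Tx\rangle=1-\frac1k\langle N(kx),kx\rangle\ge1-\frac ck .\qquad∎$$

## 3. Minimal displacement in $\ell_1$

To bound $d(T)$ from above, we damp the tail of $T$ just enough to obtain a fixed point. We then compare these fixed points with their coordinatewise limit.

**3.1 Theorem.** *For every $k>1$,*
$$\psi_{\ell_1}(k)\le\frac{k-1}{k+1}.$$

**Proof.** Let $T:B_{\ell_1}\to B_{\ell_1}$ be $k$-Lipschitz, put $d:=d(T)$, and fix $\lambda\in(0,1/k)$. The map $P_nT+\lambda Q_nT$ sends $B_{\ell_1}$ into itself. Its first summand has relatively compact range, and its second is $\lambda k$-Lipschitz. By Darbo's theorem there is $x_n\in B_{\ell_1}$ with
$$x_n=P_nTx_n+\lambda Q_nTx_n .$$
Along a subsequence, to which all limits below refer, we may assume that
$$x_n\to z\in B_{\ell_1}\ \text{ coordinatewise},\qquad \|P_n(x_n-z)\|\to s,\qquad \|Q_nTx_n\|\to t .$$
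Since $\|x_n-Tx_n\|=(1-\lambda)\|Q_nTx_n\|$, we have
$$d\le(1-\lambda)\,t. \tag{3}$$

Because $P_nTx_n=P_nx_n$, the vectors $Tx_n$ also converge coordinatewise to $z$. Because $\|Q_nz\|\to0$,
$$\|x_n-z\|\to s+\lambda t\qquad\text{and}\qquad\|Tx_n-z\|\to s+t .$$
Apply $(*)$ to $w_n:=Tx_n-z$. With $v:=z$ it gives $\|z\|+s+t=\lim\|Tx_n\|\le1$. With $v:=z-Tz$ it gives
$$\|z-Tz\|+s+t=\lim\|Tx_n-Tz\|\le k(s+\lambda t)\le ks+t .$$
Therefore
$$d\le(k-1)\,s. \tag{4}$$
From (3), (4) and $s+t\le1$ we get
$$d\Big(\frac1{k-1}+\frac1{1-\lambda}\Big)\le1 .$$
Letting $\lambda$ increase to $1/k$ yields $d\le(k-1)/(k+1)$. ∎

For large $k$ there is little room left in this estimate. The map below is a tail truncation of a familiar kind (compare [G-K] and [A-C]), included to show how small the gap is.

**3.2 Proposition.** *For every $k>2$ we have $\psi_{\ell_1}(k)\ge1-2/k$.*

**Proof.** For $x\in\ell_1$ put $\tau_0(x):=1$ and
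$$\tau_n(x):=\min\Big\{1,\ \frac k2\sum_{i\ge n}|x_i|\Big\},\qquad (Tx)_n:=\tau_{n-1}(x)-\tau_n(x)\qquad(n\ge1).$$
Then $Tx\ge0$ and $\|Tx\|=1$.

Suppose that $|x_j|$ is increased by $\delta$ and the other coordinates are kept fixed. The resulting increments of $\tau_0,\dots,\tau_j$ form a nondecreasing sequence that starts at $0$ and is bounded by $k\delta/2$. The remaining $\tau_n$ do not change. So $Tx$ moves by at most $k\delta$. Changing one coordinate at a time, and passing to the limit coordinatewise, we see that $T$ is $k$-Lipschitz.

Let $F:=\{n:(Tx)_n>0\}$. Each $n\in F$ satisfies $\tau_n(x)<1$, so $\sum_{n\in F}|x_n|\le2/k$. Hence
$$\|Tx-x\|\ge\sum_{n\in F}\big((Tx)_n-|x_n|\big)\ge1-\frac2k.\qquad∎$$

## 4. Hilbert space is not minimal

We can now compare the two spaces.

**4.1 Theorem.** *Let $H$ be an infinite-dimensional Hilbert space. For every $k\ge7$,*
$$\psi_{\ell_1}(k)\le\frac{k-1}{k+1}<\psi_H(k).$$
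*In particular, it is not true that $\psi_H\le\psi_X$ for every infinite-dimensional Banach space $X$.*

**Proof.** If $k\ge7$, then $8k\ge7(k+1)$. By 3.1 and 2.1,
$$\psi_{\ell_1}(k)\le1-\frac2{k+1}\le1-\frac7{4k}<\psi_H(k).\qquad∎$$

The two characteristics already differ in the term of order $1/k$. By 3.1 and 3.2,
$$\lim_{k\to\infty}k\big(1-\psi_{\ell_1}(k)\big)=2 .$$
By 2.1 and Goebel's estimate quoted in the introduction,
$$\frac32\le\liminf_{k\to\infty}k\big(1-\psi_H(k)\big)\le\limsup_{k\to\infty}k\big(1-\psi_H(k)\big)<\frac74 .$$

## 5. Retracting the ball of $\ell_1$ costs at least $3+\sqrt5$

Throughout this section $R:B_{\ell_1}\to S_{\ell_1}$ is a $k$-Lipschitz retraction. We first show that $R$ cannot move a point far if that point is near the sphere.

**5.1 Lemma.** *For every $x\in B_{\ell_1}$ we have $\|Rx-x\|\le(k-1)(1-\|x\|)$.*

**Proof.** Choose signs $\varepsilon_n$ with $\varepsilon_nx_n\ge0$, and put $z_n:=x+(1-\|x\|)\varepsilon_ne_n$. Then $z_n\in S_{\ell_1}$, and so
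$$\|Rx-z_n\|=\|Rx-Rz_n\|\le k(1-\|x\|).$$
By $(*)$, the left side converges to $\|Rx-x\|+1-\|x\|$. ∎

For $x\in B_{\ell_1}$ let
$$m(x):=\sum\big\{|(Rx)_i|\ :\ x_i\,(Rx)_i\le0\big\}.$$
This is the mass of $Rx$ on the coordinates where $x$ vanishes or has the opposite sign. The next lemma uses that mass to move $x$ towards the sphere, keeping the added part opposite in sign to the new value of $R$.

**5.2 Lemma.** *Let $x\in B_{\ell_1}$, and let $0<b<2m(x)/k$ with $\|x\|+b\le1$. Then there is $y\in\ell_1$ such that $\|x+y\|=\|x\|+b$ and*
$$(x+y)_i\,\big(R(x+y)\big)_i<0\qquad\text{whenever }y_i\ne0 .$$

**Proof.** Choose a finite set $F$ of indices $i$ with $(Rx)_i\ne0$ and $x_i(Rx)_i\le0$, such that
$$\sum_{i\in F}|(Rx)_i|>\frac{kb}2 .$$
For $i\in F$ let $\varepsilon_i$ be the sign of $(Rx)_i$, so that $\varepsilon_ix_i\le0$. For $u\in S_{\ell_1}$ put
$$\pi_i(u):=(\varepsilon_iu_i)^+,\qquad \pi(u):=\sum_{i\in F}\pi_i(u).$$

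The map $u\mapsto(u^+,u^-)$ embeds $S_{\ell_1}$ isometrically into the probability vectors on two copies of $\mathbf N$. Under this embedding, $\pi(u)$ is the mass of a fixed set. The masses that two probability vectors give to a set differ by at most half of their distance. Hence
$$|\pi(u)-\pi(v)|\le\tfrac12\|u-v\|\qquad(u,v\in S_{\ell_1}).$$

Let $\Delta:=\{a\in[0,\infty)^F:\sum_{i\in F}a_i=b\}$. For $a\in\Delta$ put $y(a):=-\sum_{i\in F}\varepsilon_ia_ie_i$. Then $\|x+y(a)\|=\|x\|+b\le1$, and
$$\pi\big(R(x+y(a))\big)\ge\pi(Rx)-\frac{kb}2>0 .$$
Thus
$$a\longmapsto\left(b\,\frac{\pi_i\big(R(x+y(a))\big)}{\pi\big(R(x+y(a))\big)}\right)_{i\in F}$$
is a continuous self-map of $\Delta$. By Brouwer's theorem it has a fixed point $a$. Let $y:=y(a)$. If $y_i\ne0$, then $a_i>0$, and so $\varepsilon_i(R(x+y))_i>0$. On the other hand, $\varepsilon_i(x+y)_i\le-a_i<0$. ∎

One application of 5.2 at the origin, followed by 5.1, recovers the known bound $k\ge4$. The improvement comes from applying 5.2 a second time.

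**5.3 Theorem.** *Every Lipschitz retraction of $B_{\ell_1}$ onto $S_{\ell_1}$ has Lipschitz constant at least $3+\sqrt5$. That is, $k_0(\ell_1)\ge3+\sqrt5$.*

**Proof.** Fix $b$ with $0<b<2/k$ and $b\le1/2$. Since $m(0)=1$, Lemma 5.2 provides $v$ with $\|v\|=b$ and $v_i(Rv)_i\le0$ for all $i$. Then $m(v)=1$, so 5.2 applies at $v$ with the same $b$. We obtain $w=v+y$ with $\|w\|=2b$, such that $w_i(Rw)_i<0$ whenever $y_i\ne0$.

If $y_i\ne0$, then
$$|(Rw)_i-w_i|=|(Rw)_i|+|w_i| .$$
If $y_i=0$, then $w_i=v_i$, and so
$$|(Rw)_i-w_i|\ge|(Rw)_i|+|w_i|-2|v_i| .$$
Summing over $i$ gives $\|Rw-w\|\ge1+2b-2b=1$. By 5.1,
$$1\le(k-1)(1-2b).$$

If $k<4$, we may take $b=1/2$, and this is a contradiction. So $k\ge4$, and we may let $b$ increase to $2/k$. This yields $k\le(k-1)(k-4)$, that is, $k^2-6k+4\ge0$. Since $k\ge4$, it follows that $k\ge3+\sqrt5$. ∎

## 6. Other spaces containing $\ell_1$

Within a large class of spaces, $\ell_1$ does have the smallest characteristic. To see this we carry a map from $\ell_1$ to a larger space along an almost isometric copy, as Dowling and Lennard [D-L] did for fixed point free nonexpansive maps.

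We use the complemented form of James's distortion theorem, due to Dowling, Randrianantoanina and Turett [D-R-T]. If $X$ has a complemented subspace isomorphic to $\ell_1$ and $\varepsilon>0$, then $X$ has a subspace that is $(1+\varepsilon)$-isomorphic to $\ell_1$ and is the range of a projection of norm at most $1+\varepsilon$.

**6.1 Proposition.** *If $X$ has a complemented subspace isomorphic to $\ell_1$, then $\psi_X(k)\ge\psi_{\ell_1}(k)$ for all $k>1$.*

**Proof.** Fix $\theta>1$. By the theorem just quoted, there are linear operators $J:\ell_1\to X$ and $W:X\to\ell_1$ with $WJ=I$, $\|J\|\le\theta$ and $\|W\|\le1$. Let $T:B_{\ell_1}\to B_{\ell_1}$ be $k$-Lipschitz. Then $\widetilde Tx:=\theta^{-1}JT(Wx)$ defines a $k$-Lipschitz self-map of $B_X$. For $x\in B_X$,
$$\|x-\widetilde Tx\|\ge\|Wx-\theta^{-1}T(Wx)\|\ge d(T)-(1-\theta^{-1}).$$
Take the supremum over $T$, and let $\theta$ decrease to $1$. ∎

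By the theorem of Kadec and Pełczyński [K-P], every nonreflexive closed subspace of $L_1[0,1]$ contains a complemented copy of $\ell_1$. So $\ell_1$ has the smallest characteristic among these subspaces.

We do not know whether $\ell_1$ has the smallest characteristic among all infinite-dimensional Banach spaces. Our estimates also leave undecided how $\psi_{\ell_1}(k)$ and $\psi_H(k)$ compare for $k$ near $1$, and they do not determine $\psi_{\ell_1}$, $\psi_H$ or $k_0(\ell_1)$ exactly.

## References

[A-C] M. Annoni and E. Casini, An upper bound for the Lipschitz retraction constant in $\ell_1$, Studia Math. 180 (2007), 73–76.

[B-S] Y. Benyamini and Y. Sternfeld, Spheres in infinite-dimensional normed spaces are Lipschitz contractible, Proc. Amer. Math. Soc. 88 (1983), 439–445.

[Bo1] K. Bolibok, Minimal displacement and retraction problems in the space $\ell_1$, Nonlinear Anal. Forum 3 (1998), 13–23.

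[Bo2] K. Bolibok, Minimal displacement and retraction problems in infinite-dimensional Hilbert spaces, Proc. Amer. Math. Soc. 132 (2004), 1103–1111.

[B-W-W] K. Bolibok, A. Wiśnicki and J. Wośko, The minimal displacement and extremal spaces, arXiv:1305.0246.

[C-G] E. Casini and K. Goebel, Why and how much Brouwer's fixed point theorem fails in noncompact setting?, Milan J. Math. 78 (2010), 371–394.

[D] G. Darbo, Punti uniti in trasformazioni a codominio non compatto, Rend. Sem. Mat. Univ. Padova 24 (1955), 84–92.

[D-L] P.N. Dowling and C.J. Lennard, Every nonreflexive subspace of $L_1[0,1]$ fails the fixed point property, Proc. Amer. Math. Soc. 125 (1997), 443–446.

[D-R-T] P.N. Dowling, N. Randrianantoanina and B. Turett, Remarks on James's distortion theorems II, Bull. Austral. Math. Soc. 59 (1999), 515–522.

[G1] K. Goebel, On the minimal displacement of points under Lipschitzian mappings, Pacific J. Math. 45 (1973), 151–163.

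[G2] K. Goebel, On minimal displacement problem and retractions of balls onto spheres, Taiwanese J. Math. 5 (2001), 193–206.

[G-K] K. Goebel and W.A. Kirk, Topics in Metric Fixed Point Theory, Cambridge University Press, 1990.

[K-P] M.I. Kadec and A. Pełczyński, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, Studia Math. 21 (1962), 161–176.

[K] S. Kakutani, Topological properties of the unit sphere of a Hilbert space, Proc. Imp. Acad. Tokyo 19 (1943), 269–271.

[L-S] P.K. Lin and Y. Sternfeld, Convex sets with the Lipschitz fixed point property are compact, Proc. Amer. Math. Soc. 93 (1985), 633–639.

[M] S. Mahesh, Improved bounds for the Lipschitz retraction constant in classical Banach spaces, arXiv:2609.13342.
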